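\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Kt}{\widetilde K}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{On the classification of complex vector bundles of stable rank\\ in the presence of torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact complex $n$-fold with torsion-free cohomology, the total Chern class identifies the vector bundles of rank $n$ with the solutions of the Riemann--Roch integrality conditions. We show that on an arbitrary compact complex $n$-fold this map is invertible up to the Todd denominator $T_{n-3}$, and that this number is optimal for every $n$. We determine exactly when the map is bijective, and for which torsion primes the Wu relations complete the classification. Universal congruences between cocycles describe the range in all cases.
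\end{abstract}

\section{Introduction}

Let $X$ be a connected, compact complex manifold of dimension $n\ge3$. Rank $n$ is in the stable range, so the set $\Vect^n_{\rm top}(X)$ of topological vector bundles of that rank is identified with the group $\Kt(X)$. We write a tuple of classes $\gamma_q\in H^{2q}(X,\Z)$ as $\gamma=1+\gamma_1+\gamma_2+\cdots$. These expressions form a multiplicative group $G(X)$. Put $\ch(\gamma)=\sum_{q\ge1}s_q(\gamma)/q!$, where the $s_q$ are the Newton polynomials, and
\[
R(X)=\Big\{\gamma\in G(X);\ \int_X\ch(\gamma)\ch(\eta)\td(X)\in\Z\ \text{ for all }\eta\in K(X)\Big\}.
\]
By the index theorem, the total Chern class is a homomorphism
\begin{equation}\label{c}
c:\Vect^n_{\rm top}(X)=\Kt(X)\longrightarrow R(X).
\end{equation}

B\u anic\u a and Putinar \cite[Proposition 4.1]{BP} proved that \eqref{c} is bijective when $H^*(X,\Z)$ is torsion-free. The injectivity goes back to Peterson \cite{Pe}. The question considered here is what becomes of this theorem when there is torsion.

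Answers are available in low dimensions. No hypothesis is needed for $n=3$, and the cases $n=4,5$ are treated in \cite{BP} under restrictions on the torsion. Yang \cite{Ya} removed these restrictions for $n=4$, and more generally for spin$^c$ manifolds of real dimension $8$ (see also \cite{CCV}). In arbitrary dimension there are Buchstaber's bounds for the differentials of the Atiyah--Hirzebruch spectral sequence \cite{Bu} and Thomas's comparison of $K$-theory with even cohomology \cite{Th}. Obstruction theory, applied one degree at a time, inverts \eqref{c} only up to the factor $2!\,3!\cdots(n-2)!$.

We treat all dimensions and arbitrary torsion. Let
\[
T_m=\prod_{p\ {\rm prime}}p^{[m/(p-1)]}\qquad(T_0,T_1,T_2,\ldots=1,2,12,24,720,1440,\ldots)
\]
be the denominator of the $m$th Todd polynomial. The results are the following, (a) being the main one (see Theorems \ref{main}, \ref{iff}, \ref{wu}, \ref{local} and Propositions \ref{sharp}, \ref{fail} for the full statements).

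\begin{enumerate}
\item[(a)] For every $X$ there is a homomorphism $\rho:R(X)\to\Kt(X)$ such that
\[
c(\rho(\gamma))=\gamma^N,\qquad \rho(c(\xi))=N\xi,\qquad N=T_{n-3}.
\]
Thus $N$ annihilates the kernel and the cokernel of \eqref{c}. Whether $\gamma\in R(X)$ is a total Chern class depends only on $\gamma$ modulo $N$. For each $n$, the number $N$ is optimal for the kernel, for the cokernel and as a modulus, even among projective manifolds.

\item[(b)] The map \eqref{c} is bijective if and only if it is onto. This happens if and only if the Atiyah--Hirzebruch spectral sequence degenerates and no group $H^{2q}(X,\Z)$ has $(q-1)!$-torsion.

\item[(c)] Suppose that $X$ has no $p$-torsion for the primes $p<n/2$. Then the range of $c$ is cut out in $R(X)$ by explicit Wu relations, and a formula counts the bundles with given Chern classes. The bound $n/2$ is exact: for each $p<n/2$, the relations among Chern classes in all complex-oriented cohomology theories together do not suffice.

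\item[(d)] On every finite simplicial complex, $\gamma$ is a total Chern class if and only if it is represented by cocycles which satisfy one universal congruence on each even-dimensional simplex. These congruences are local forms of the Riemann--Roch condition, and they also classify the bundles.
\end{enumerate}

The key step is Proposition \ref{sigma}. It attaches to a cohomology class a vector bundle whose \emph{integral} total Chern class is an exponential. Its proof combines the Adams splitting of $K$-theory with the Dold--Puppe description of Eilenberg--MacLane spaces. Assertion (d) is more formal, being an application of minimal Postnikov systems, and we do not obtain closed formulae for its congruences. Only the almost complex structure of $X$ is used.

\section{Additive cohomology operations and a technical result}

Cohomology has integer coefficients unless others are shown. The letter $Y$ denotes a finite connected CW-complex, $Y^i$ is its $i$-skeleton, and $G(Y)$ is defined as above. A subscript $(p)$ means localization at the prime $p$. The total Chern class extends to a homomorphism from $\Kt(Y)_{(p)}=[Y,BU_{(p)}]$ to $G(Y)_{(p)}=1+\bigoplus_{q\ge1}H^{2q}(Y,\Z_{(p)})$.

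We use Bott's theorem in the following form (see \cite{AH}). If $\xi\in\Kt(Y)$ is trivial on $Y^{2q-1}$ and is represented by $x\in H^{2q}(Y)$ in the Atiyah--Hirzebruch spectral sequence, then
\begin{equation}\label{bott}
\ch(\xi)=x+\cdots,\qquad c(\xi)=1+(-1)^{q-1}(q-1)!\,x+\cdots .
\end{equation}

The first lemma is a classical consequence of the work of Dold and Puppe \cite{DP}.

\begin{lemma}\label{DP}
\begin{enumerate}
\item[\rm(1)] Let $d>m\ge2$ and let $A$ be a $\Z_{(p)}$-module. Every natural homomorphism $\theta:H^m(Y)\to H^d(Y,A)$, defined for $\dim Y\le d$, satisfies $p\theta=0$.
\item[\rm(2)] For $q\ge j\ge1$, the torsion of $H^{2q}(K(\Z,2j))$ is annihilated by $(q-j)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the reduced free simplicial abelian group on a simplicial $m$-sphere. The infinite symmetric product of that sphere is a model for $K=K(\Z,m)$. Its simplicial ring of chains is $\bigoplus_{w\ge0}\Sym^wV$, and the addition of $K$ induces the multiplication of this ring.

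(1) Take also a CW-model of $K$ with finite skeleta. Applying $\theta$ to the fundamental class gives an element of $H^d(K^d,A)$. It vanishes on the attaching spheres of the $(d+1)$-cells, because $H^m(S^d)=0$. So it extends uniquely to a class in $H^d(K,A)$, which represents $\theta$. Additivity on the $d$-skeleton of $K\times K$ shows that this class is primitive. Hence its component $\theta_w$ on $\Sym^wV$ pulls back to zero on $\Sym^aV\otimes\Sym^{w-a}V$ for $0<a<w$. The composite of comultiplication and multiplication
\[
\Sym^wV\to\Sym^aV\otimes\Sym^{w-a}V\to\Sym^wV
\]
is $\binom wa$, so $\binom wa\theta_w=0$. For $w\ge2$ the greatest common divisor of these binomial coefficients is $1$ or a prime, whence $p\theta_w=0$. Finally $\theta_0=\theta_1=0$, since $d>m$.

(2) Let $m=2j$. The group in question is isomorphic to the torsion of $H_{2q-1}(K)$. By \cite[Satz 12.1]{DP}, $\Sym^wV$ has no homology in degrees less than $m+2w-2$. Thus only $w\le q-j$ contributes. Multiplication by $w!$ on $\Sym^wV$ factors through $V^{\otimes w}$, whose homology is torsion-free.
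\end{proof}

For $2\le j\le n$ put
\[
\mu_j=(-1)^{j-1}(j-1)!\,T_{n-j}.
\]
If $jk\le n$, every prime $p\le k$ satisfies $p-1\le n-j$ and so divides $\mu_j$. Hence $\mu_j^k/k!$ is an integer. Consequently $\exp(\mu_jx)$ is a well-defined element of $G(Y)$ for $x\in H^{2j}(Y)$ and $\dim Y\le2n+1$.

\begin{proposition}\label{sigma}
Let $2\le j\le n$. On complexes of dimension at most $2n+1$ there is a natural homomorphism $\sigma_j:H^{2j}(Y)\to\Kt(Y)$ such that
\[
\ch(\sigma_j(x))=T_{n-j}\,x\quad\text{in }H^*(Y,\Q),\qquad c(\sigma_j(x))=\exp(\mu_jx)\quad\text{in }H^*(Y,\Z).
\]
\end{proposition}

The first identity is of the kind found by Adams \cite{A1} and Buchstaber \cite{Bu}. It implies the second one modulo torsion. The point is that there is no torsion error.

\begin{proof}
We work at a prime $p$ until the last step.

\emph{Step 1: construction.} Let $\ell$ be the Adams summand of $p$-local connective $K$-theory \cite[Lecture 4]{A3}. Its homotopy groups are $\Z_{(p)}$ in the degrees $2r(p-1)$, $r\ge0$, and zero otherwise. The image of $\ell^{2j}(Y)\to\Kt(Y)_{(p)}$ is fixed by the Adams idempotent $e_j$. This natural operation acts on $\Kt(S^{2q})_{(p)}$ as the identity if $q\equiv j\pmod{p-1}$, and as zero otherwise.

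Let $\ell_r$ be the Postnikov section of $\ell$ ending in degree $2r(p-1)$, and let $a_0:H\Z\to\ell_0$ be the localization map. The obstruction to lifting a map $H\Z\to\ell_{r-1}$ to $\ell_r$ is a stable cohomology operation of positive degree. It is killed by $p$, by Lemma \ref{DP}(1). We can therefore choose successively maps $a_r:H\Z\to\ell_r$ lifting $p\,a_{r-1}$.

Put $n_r=j+r(p-1)$. For $\dim Y<2n_{r+1}$ we have $\ell^{2j}(Y)=\ell_r^{2j}(Y)$, so $a_r$ defines a natural homomorphism
\[
\alpha_r:H^{2j}(Y)\to\Kt(Y)_{(p)}.
\]
Rationally $a_r$ is determined by its effect on $\pi_0$. Hence $\ch\alpha_r(x)=p^rx$. Set
\[
E_r(x)=\exp\big((-1)^{j-1}(j-1)!\,p^rx\big).
\]
For $r\ge1$ this series has coefficients in $\Z_{(p)}$. The same holds for $E_0$ in degrees at most $2n_1$, because $jk\le j+p-1$ and $j\ge2$ force $k<p$. We claim that
\begin{equation}\label{claim}
c(\alpha_r(x))=E_r(x)\qquad\text{whenever }\dim Y<2n_{r+1}.
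\end{equation}

This is true rationally. It suffices to prove it for the fundamental class $\iota$ on the $(2n_{r+1}-1)$-skeleton of $K=K(\Z,2j)$. We thus have to compare two elements of $H^{2q}(K,\Z_{(p)})$ for each $q<n_{r+1}$. We use induction on $r$ and, for fixed $r$, on $q$.

\emph{Step 2: the degrees $q\ne n_r$.} Let $0<q<n_r$. If $r=0$, the cohomology group is zero. If $r\ge1$, then $\alpha_r=p\alpha_{r-1}$ on the $(2n_r-1)$-skeleton and $E_r=E_{r-1}^p$, so the induction hypothesis applies.

Let $n_r<q<n_{r+1}$. The class $c_q(e_j\xi)$ is a universal polynomial over $\Z_{(p)}$ in $c_1(\xi),\dots,c_q(\xi)$. Evaluation on $S^{2q}$ shows that $c_q(\xi)$ does not occur in it. Since $e_j$ fixes $\alpha_r(\iota)$, induction shows that $c_q(\alpha_r(\iota))$ is a polynomial in $\iota$. The powers of $\iota$ have infinite order, so the rational identity implies the integral one.

\emph{Step 3: the degree $q=n_r$.} For $r=0$ the group $H^{2j}(K)$ is torsion-free. Let $r\ge1$ and $A=\Z_{(p)}/(q-1)!$.

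Suppose that $\dim Y\le2q$. The map $\ell^{2j}(Y)\to\ell_{r-1}^{2j}(Y)$ is onto, and its kernel consists of classes trivial on $Y^{2q-1}$. Given $x\in H^{2j}(Y)$, lift $a_{r-1}(x)$ to $\ell^{2j}(Y)$ and let $\eta\in\Kt(Y)_{(p)}$ be the image of the lift. By induction,
\[
c(\eta)\,E_{r-1}(x)^{-1}=1+u,\qquad u\in H^{2q}(Y,\Z_{(p)}).
\]
By \eqref{bott}, the image $\theta(x)$ of $u$ in $H^{2q}(Y,A)$ does not depend on the lift. It is natural in $Y$. It is also additive in $x$, because lifts can be added, and both $c$ and $E_{r-1}$ turn sums into products. Lemma \ref{DP}(1) gives $p\theta=0$.

The classes $\alpha_r(x)$ and $p\eta$ both come from lifts of $p\,a_{r-1}(x)$. Therefore
\[
c(\alpha_r(x))\,E_r(x)^{-1}=1+pu+(q-1)!\,u'
\]
for some $u'\in H^{2q}(Y,\Z_{(p)})$, and the term of degree $2q$ vanishes in $H^{2q}(Y,A)$.

Let $D\in H^{2q}(K,\Z_{(p)})$ be the difference of the two sides of \eqref{claim} in degree $2q$. Take $Y=K^{2q}$. Since $H^{2q}(K,A)\to H^{2q}(K^{2q},A)$ is injective, we obtain $D=(q-1)!\,D'$ for some $D'\in H^{2q}(K,\Z_{(p)})$. The class $D$ is torsion, hence so is $D'$. By Lemma \ref{DP}(2), $(q-1)!\,D'=0$. This proves \eqref{claim}.

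\emph{Step 4: passage to the integers.} For each $p$ take $r=[(n-j)/(p-1)]$, so that $2n+1<2n_{r+1}$. The element $(T_{n-j}/p^r)\,\alpha_r(x)$ of $\Kt(Y)_{(p)}$ satisfies both required identities at $p$. In particular these elements have the same image in $\Kt(Y)\otimes\Q$ for all $p$. As $\Kt(Y)$ is finitely generated, they come from a unique element $\sigma_j(x)\in\Kt(Y)$. Naturality, additivity and the two identities hold because they hold at every prime.
\end{proof}

\section{The total Chern class on finite CW-complexes}

The operations $\sigma_j$ lead to a formula for the inverse of $c$, up to a factor.

\begin{theorem}\label{cw}
Let $n\ge2$ and $N=T_{n-2}$. On complexes of dimension at most $2n+1$ there is a natural homomorphism $\rho:G(Y)\to\Kt(Y)$ with
\[
c(\rho(\gamma))=\gamma^N,\qquad\rho(c(\xi))=N\xi .
\]
Moreover, an element of $G(Y)$ which is congruent modulo $NH^*(Y)$ to a total Chern class is itself a total Chern class.
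\end{theorem}

\begin{proof}
For $2\le j\le n$ consider the polynomial
\[
u_j(\gamma)=\frac{N}{j!\,T_{n-j}}\big(s_j(\gamma)-\gamma_1^j\big).
\]
We check that its coefficients are integers. Let $v_p$ denote the $p$-adic valuation, and let $a$ be the sum of the digits of $j$ in base $p$. Then $v_p(j!)=(j-a)/(p-1)$, so that
\[
v_p(j!\,T_{n-j})=[(n-a)/(p-1)].
\]
If $a\ge2$, this is at most $v_p(N)$. If $a=1$, it is at most $v_p(N)+1$. In that case $j$ is a power of $p$, and the polynomial $s_j-\gamma_1^j$ is divisible by $p$.

Let $L$ be the line bundle with $c_1(L)=\gamma_1$, and define
\begin{equation}\label{rho}
\rho(\gamma)=N(L-1)+\sum_{j=2}^n\sigma_j(u_j(\gamma)).
\end{equation}
Then $\ch\rho(\gamma)=N\ch(\gamma)$. By Proposition \ref{sigma},
\[
c(\rho(\gamma))=(1+\gamma_1)^N\prod_{j=2}^n\exp(\mu_ju_j(\gamma)).
\]
Regard the right-hand side as an element of $\Z[\gamma_1,\dots,\gamma_n]$ modulo terms of degree greater than $2n$. This ring is torsion-free, and taking logarithms shows that the element equals $\gamma^N$. So the same identity holds in $H^*(Y)$.

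The difference $\rho(c(\xi))-N\xi$ is pulled back from the $2n$-skeleton of $BU$. Since the $s_j$ and $\sigma_j$ are homomorphisms, $\rho(\gamma\delta)-\rho(\gamma)-\rho(\delta)$ depends only on $\gamma_1$ and $\delta_1$. It is therefore pulled back from the $2n$-skeleton of $\Pa^\infty\times\Pa^\infty$. Both skeleta have only even cells, so $\ch$ is injective on their $K$-theory. Hence both differences vanish.

For the last assertion we show that every element of the subgroup $1+N\bigoplus_{q\ge1}H^{2q}(Y)$ is a total Chern class. This subgroup is generated by the elements $1+Ny$ with $y\in H^{2j}(Y)$. For $j=1$ take a line bundle. For $j\ge2$ write
\[
1+Ny=\prod_{1\le k\le n/j}\exp\big((-1)^{k-1}N^ky^k/k\big).
\]
Every prime factor of $k\le n/2$ divides $N$, so $N$ divides $N^k/k$. Also $\mu_i$ divides $N$ for $2\le i\le n$, because $(i-1)!$ divides $T_{i-2}$ and $T_{i-2}T_{n-i}$ divides $T_{n-2}$. Thus the $k$th factor is the total Chern class of an integer multiple of $\sigma_{jk}(y^k)$.
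\end{proof}

\section{The stable-rank classification on compact complex manifolds with arbitrary torsion}

Let $X$ be as in the introduction, and let $X_0$ be the complement of an open ball in $X$. It has the homotopy type of a finite complex of dimension at most $2n-1$, and it has the same cohomology as $X$ in degrees less than $2n$. Put $\Theta=\Tors\Kt(X)$. Let $\Gamma\subset G(X)$ be the finite group of those $\gamma$ whose components are all torsion. These two groups are the kernels of $\ch$ on $\Kt(X)$ and on $G(X)$.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[\rm(1)] If $\gamma\in R(X)$ and $\xi_0\in\Kt(X_0)$ satisfy $c(\xi_0)=\gamma|X_0$, then $\xi_0$ has a unique extension $\xi\in\Kt(X)$ with $c(\xi)=\gamma$.
\item[\rm(2)] The map \eqref{c} has the same kernel and cokernel as $c:\Theta\to\Gamma$. The order of $\Theta$ divides the order of $\Gamma$.
\end{enumerate}
\end{lemma}

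\begin{proof}
(1) Extensions exist because $\pi_{2n-1}(BU)=0$. They differ by multiples of a class with total Chern class $1+(n-1)![{\rm pt}]$. For any extension $\xi$ we have $\gamma/c(\xi)=1+a[{\rm pt}]\in R(X)$. The integrality condition with $\eta=1$ says that $(n-1)!$ divides $a$. So exactly one extension has $a=0$.

(2) Poincar\'e duality gives $K^0(X)\cong K_0(X)$, and there are exact sequences \cite{Yo}
\begin{equation}\label{uct}
0\to{\rm Ext}(K_{i-1}(X),\Z)\to K^i(X)\to\Hom(K_i(X),\Z)\to0 .
\end{equation}
Hence the index pairing on $K(X)/\Tors$ is unimodular. It follows that $\gamma\in R(X)$ if and only if $\ch(\gamma)\in\ch\Kt(X)$. In other words, $R(X)=c(\Kt(X))\,\Gamma$. Since $c^{-1}(\Gamma)=\Theta$, the first assertion follows.

Write the limit of the Atiyah--Hirzebruch spectral sequence as $E_\infty^i=Z^i/B^i$, with $B^i\subset Z^i\subset H^i(X)$. The groups $B^i$ are finite \cite{AH}. Let $\Theta_q\subset\Theta$ consist of the classes trivial on $X^{2q-1}$. Then
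\begin{equation}\label{filt}
\Theta_q/\Theta_{q+1}\subset\Tors E_\infty^{2q}\subset(\Tors H^{2q}(X))/B^{2q},
\end{equation}
which gives the assertion on the orders (compare \cite{Th}).
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a connected, compact complex manifold of dimension $n\ge3$, and let $N=T_{n-3}$. There is a homomorphism $\rho:R(X)\to\Kt(X)$ with $c(\rho(\gamma))=\gamma^N$ and $\rho(c(\xi))=N\xi$. The kernel and the cokernel of \eqref{c} are annihilated by $N$, and their orders divide $|\Tors H^{\rm even}(X)|$. An element of $R(X)$ which is congruent modulo $N$ to a total Chern class is the total Chern class of a bundle of rank $n$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{cw} to $X_0$, with $n-1$ in place of $n$. For $\gamma\in R(X)$ let $\rho(\gamma)$ be the unique extension of $\rho(\gamma|X_0)$ with total Chern class $\gamma^N$. The uniqueness in Lemma \ref{reduce}(1) shows that $\rho$ is a homomorphism and that $\rho(c(\xi))=N\xi$. The same lemma transfers the assertion on congruences from $X_0$ to $X$. The assertion on orders follows from Lemma \ref{reduce}(2).
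\end{proof}

For torsion-free cohomology this is the theorem of B\u anic\u a and Putinar.

We next construct examples. For $k\ge2$ there is a nonsingular projective surface $S_k$ with fundamental group $\Z/k$, by the Godeaux--Serre construction \cite{Se}. Let $L$ be the line bundle on $S_k$ defined by a faithful character, and let $\tau=c_1(L)$. Then $k\tau=0$, and $\tau^2=0$ because $H^4(S_k)=\Z$. Let $P$ be a product of complex projective spaces. For $\eta\in K(P)$ and $i\ge0$ write $s_i(\eta)=i!\ch_i(\eta)\in H^{2i}(P)$.

\begin{lemma}\label{product}
On $S_k\times P$ the following hold.
\begin{enumerate}
\item[\rm(1)] $c((L-1)\eta)=1+\tau\sum_{i\ge0}(-1)^is_i(\eta)$.
\item[\rm(2)] If $(L-1)\eta=0$, then $\eta\in kK(P)$.
\item[\rm(3)] If $y_i\in H^{2i}(P)$ and $1+\tau\sum(-1)^iy_i$ is a total Chern class, then there is $\eta\in K(P)$ with $s_i(\eta)\equiv y_i\pmod k$ for all $i$.
\end{enumerate}
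\end{lemma}

\begin{proof}
Both sides of (1) turn sums into products, and $K(P)$ is spanned by line bundles. For a line bundle with first Chern class $h$, the identity reads $(1+h+\tau)/(1+h)=1+\tau/(1+h)$.

Map the Moore space $M=S^1\cup_ke^2$ to $S_k$, inducing an isomorphism on $\pi_1$. Then $\tau$ generates $H^2(M)=\Z/k$, and $L-1$ generates $\Kt(M)=\Z/k$. Hence
\[
K(M\times P)=K(P)\oplus(L-1)\,K(P)/k,\qquad H^*(M\times P)=H^*(P)\oplus\tau\,H^*(P)/k .
\]
This gives (2). In (3), write the pull-back of a realizing class as $\xi_0+(L-1)\eta$. Restriction to $P$ shows that $c(\xi_0)=1$, and (1) gives the congruences.
\end{proof}

\begin{proposition}\label{sharp}
Let $n\ge3$, and let $p^e>1$ be the exact power of a prime $p$ dividing $T_{n-3}$. There is a projective manifold of dimension $n$ for which both the kernel and the cokernel of \eqref{c} contain elements of order $p^e$. Moreover, if the last assertion of Theorem \ref{main} holds on this manifold for a modulus $a$, then $p^e$ divides $a$.
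\end{proposition}

\begin{proof}
Put $d=1+e(p-1)\le n-2$. Let $b$ be the power of $p$ with $b\le d<pb$, and let $r=(d-b)/(p-1)$. This is an integer with $0\le r<b$. Set
\[
P'=(\Pa^p)^r\times(\Pa^1)^{b-r},\qquad P=P'\times\Pa^{n-2-d}.
\]
Thus $\dim P'=d$. Let $y\in H^{2b}(P)$ be the product of the hyperplane classes of the $b$ factors of $P'$, and let $w=y/b!$.

The integral $\int_{\Pa^p}h\td(\Pa^p)$ is the coefficient of $t$ in $\chi(\mathcal O(t))=\binom{t+p}p$. It equals $1+\frac12+\dots+\frac1p$, which has valuation $-1$. On $\Pa^1$ the corresponding integral is $1$. Therefore
\[
v_p\Big(\int_{P'}w\td(P')\Big)=-r-\frac{b-1}{p-1}=-e .
\]
By the Riemann--Roch theorem on $P'$, for every integer $a$,
\begin{equation}\label{order}
aw\in\ch K(P)\quad\Longrightarrow\quad p^e\mid a .
\end{equation}
Choose $k\ge2$ such that $(k/i!)H^{2i}(P)\subset\ch K(P)$ for all $i$, and take $X=S_k\times P$.

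Let $\eta\in K(P)$ have $\ch(\eta)=kw$, and put $\xi=(L-1)\eta$. By Lemma \ref{product}(1), $c(\xi)=1\pm k\tau y=1$. If $a\xi=0$, then $a\eta\in kK(P)$. So $aw\in\ch K(P)$, and $p^e\mid a$ by \eqref{order}.

Next let $\gamma=1+(-1)^b\tau y\in\Gamma$. Suppose that $\gamma^a=1+(-1)^ba\tau y$ is a total Chern class. Lemma \ref{product}(3) provides $\eta'\in K(P)$ with
\[
aw-\ch(\eta')\in\sum_i(k/i!)H^{2i}(P)\subset\ch K(P).
\]
Again $p^e\mid a$. Since $\gamma^a\equiv1\pmod a$, this also proves the assertion on the modulus.
\end{proof}

The same argument on $M\times P$ shows that the constant in Theorem \ref{cw} is optimal. We now characterize the manifolds on which no factor is lost.

\begin{theorem}\label{iff}
The following conditions on $X$ are equivalent.
\begin{enumerate}
\item[\rm(1)] The map \eqref{c} is onto.
\item[\rm(2)] The map \eqref{c} is bijective.
\item[\rm(3)] The Atiyah--Hirzebruch spectral sequence of $X$ degenerates at $E_2$, and $H^{2q}(X)$ has no $(q-1)!$-torsion for any $q\ge1$.
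\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{reduce}(2), $c:\Theta\to\Gamma$ is bijective, which gives (2). Moreover, counting orders in \eqref{filt} gives $B^{2q}=0$ and $\Theta_q/\Theta_{q+1}=\Tors H^{2q}(X)$. Let $\Gamma_q\subset\Gamma$ be defined by $\gamma_i=0$ for $i<q$. Then $c$ injects $\Theta_q$ into $\Gamma_q$, which has the same order. So $c$ is bijective on the successive quotients. By \eqref{bott}, $(q-1)!$ acts bijectively on $\Tors H^{2q}(X)$.

Poincar\'e duality and universal coefficients, in $K$-theory and in cohomology, now give
\[
|\Tors K^1(X)|=|\Theta|=|\Tors H^{\rm even}(X)|=|\Tors H^{\rm odd}(X)| .
\]
The analogue of \eqref{filt} for $K^1(X)$ shows that $B^i=0$ for odd $i$ as well. Thus (3) holds.

Assume (3), and let $x\in\Tors H^{2q}(X)$. Choose $\xi$, trivial on $X^{2q-1}$, which is represented by $x$. Suppose that $\ch(\xi)\ne0$, and let $y\in H^{2i}(X,\Q)$ be its lowest nonzero term, so that $i>q$. Each $u\in H^{2n-2i}(X)$ is the initial term of some $\ch(\eta)$. Hence
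\[
\int_Xyu=\int_X\ch(\xi\eta)\td(X)\in\Z .
\]
By Poincar\'e duality $y$ is the image of an integral class. We can remove it by subtracting from $\xi$ a class trivial on $X^{2i-1}$. After finitely many such steps, $\xi\in\Theta_q$. It follows from \eqref{bott} and the torsion hypothesis that $\Theta_q\to\Gamma_q/\Gamma_{q+1}$ is onto for all $q$. So $c(\Theta)=\Gamma$, and (1) holds.
\end{proof}

\begin{remark}
The last part of the proof uses only the differentials issuing from even degrees. Thus, on a manifold, the hypotheses of \cite[Lemma 2.1]{BP} are necessary and sufficient for the Riemann--Roch conditions to classify the bundles. In particular, under those hypotheses no Steenrod operation is needed in any dimension.
\end{remark}

\section{The stable-rank classification by Wu relations}

Let $p$ be a prime and let $\mathcal P^1$ be the first reduced power, with $\mathcal P^1={\rm Sq}^2$ for $p=2$. For $\gamma\in G(Y)$ let $W_{p,q}(\gamma)\in H^{2q}(Y,\Z/p)$ be the component of degree $2q$ of
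\[
\gamma^{-1}\mathcal P^1\gamma-\sum_{i\ge0}(-1)^is_{p+i}(\gamma).
\]
This expression turns products into sums, since $\mathcal P^1$ is a derivation on reductions of integral classes. It vanishes for $\gamma=1+\gamma_1$. By the splitting principle it vanishes on all total Chern classes; these are the classical Wu relations for $\mathcal P^1$. For instance $W_{2,3}={\rm Sq}^2\gamma_2+\gamma_1\gamma_2+\gamma_3$.

We write $\beta$ for the integral Bockstein operation, and $A[p]$ for the kernel of $p$ on a group $A$.

\begin{theorem}\label{wu}
Assume that $H^*(X)$ has no $p$-torsion for the primes $p<n/2$. Then $\gamma\in G(X)$ is the total Chern class of a bundle of rank $n$ if and only if $\gamma\in R(X)$ and
\[
W_{p,q}(\gamma)=0\qquad\text{for all primes $p$ and integers $q$ with } n/2\le p<q<n .
\]
In that case the number of such bundles is
\[
\prod_{n/2\le p<q<n}\big|H^{2q}(X)[p]\,\big/\,\beta\mathcal P^1H^{2q-2p+1}(X)\big| .
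\]
\end{theorem}

For $n=4$ the hypothesis is empty, and the result is contained in \cite{Ya}. For $n=5$ and $n=6$ only $2$-torsion is excluded.

\begin{proof}
The conditions are necessary. By Theorem \ref{main}, the kernel and the cokernel of \eqref{c} are finite groups whose orders involve only primes $p\ge n/2$. By Lemma \ref{reduce}(1), this kernel equals the kernel of $c$ on $X_0$, and this cokernel embeds in $G(X_0)/c(\Kt(X_0))$. So we may work on $X_0$ and localize at a prime $p\ge n/2$.

Let $F$ be the homotopy fibre of
\[
(W_{p,q})_q:\prod_{1\le q<2p}K(\Z_{(p)},2q)\longrightarrow\prod_{p<q<2p}K(\Z/p,2q).
\]
Modulo products, $W_{p,q}=\mathcal P^1\gamma_{q-p+1}\pm q\gamma_q$, and here $q$ is prime to $p$. Hence $\pi_{2q}(F)$ is $\Z_{(p)}$ for $q\le p$ and $p\Z_{(p)}$ for $p<q<2p$, and the other homotopy groups vanish. In both cases $\pi_{2q}(F)=(q-1)!\,\Z_{(p)}$. The Chern classes lift to a map $BU_{(p)}\to F$, which by \eqref{bott} is an isomorphism on $\pi_i$ for $i\le4p-1$. As $2n-1\le4p-1$, we get $[X_0,F]=\Kt(X_0)_{(p)}$.

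The exact sequence of the fibration shows that the $p$-local range of $c$ is defined by the equations $W_{p,q}=0$. It also identifies the $p$-local kernel of $c$, as a set, with the cokernel of
\[
\bigoplus_{q<2p}H^{2q-1}(X_0,\Z_{(p)})\to\bigoplus_{p<q<2p}H^{2q-1}(X_0,\Z/p),\qquad(u_q)\mapsto(\mathcal P^1u_{q-p+1}\pm qu_q).
\]
Since $q-p+1\le p$, each variable occurs in at most one component. The quotient of $H^{2q-1}(X_0,\Z/p)$ by the integral classes is identified by $\beta$ with $H^{2q}(X_0)[p]$. This last group is zero for $q\ge n$, and the formula follows.
\end{proof}

One might hope to treat the smaller primes by adding further identities. We show that this is impossible for a wide class of identities. Let $E$ be a module spectrum over the complex cobordism spectrum $MU$. Examples are ordinary cohomology and $K$-theory with arbitrary coefficients, and all complex-oriented theories. A class $\theta\in E^*(\prod_{q\le n}K(\Z,2q))$ can be evaluated on elements of $G(Y)$. Call it a \emph{complex relation} if $\theta(c(\xi))=0$ for all $\xi\in\Kt(Y)$ and all $Y$ of dimension at most $2n$.

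\begin{proposition}\label{fail}
Let $p$ be a prime and $n>2p$. There are a projective manifold $X$ of dimension $n$, whose cohomology has only $p$-torsion, and an element $\gamma\in R(X)$ which satisfies every complex relation but is not a total Chern class.
\end{proposition}

\begin{proof}
Take $X=S_p\times\Pa^{2p-1}\times\Pa^{n-2p-1}$ and $\gamma=1+\tau h^{2p-1}$, where $h$ is the hyperplane class of the second factor. Then $\gamma\in\Gamma\subset R(X)$. Suppose that $\gamma$ is a total Chern class. By Lemma \ref{product}(3) there is $\eta=\sum a_m\mathcal O(m)\in K(\Pa^{2p-1})$ with $\sum a_mm\equiv0$ and $\sum a_mm^{2p-1}\not\equiv0\pmod p$. This contradicts Fermat's little theorem.

Let $\theta$ be a complex relation; it vanishes on a point. Let $g\in\widetilde{MU}{}^{4p}(S^{4p})$ and $\bar g\in H^{4p}(S^{4p})$ be the standard generators. Write $\theta(1+\bar g)=g\,t$ with $t\in\pi_*(E)$. We first show that $t$ is divisible by $p$.

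Let $Z=S^{2p+2}\cup e^{4p}$, where the cell is attached by the element $\alpha_1$ of order $p$ (the suspended Hopf map if $p=2$). Let $a$ and $b$ be the cohomology generators in degrees $2p+2$ and $4p$. The $e$-invariant of $\alpha_1$ has order $p$ \cite{A2}. So there is $\xi\in\Kt(Z)$ with $\ch(\xi)=a+(u/p)b$, where $u$ is an integer prime to $p$. Then
\[
c(\xi)=1\pm p!\,a\pm vb,\qquad v=(2p-1)!\,u/p,
\]
and $v$ is prime to $p$. Since $Z$ is a suspension, $\theta$ is additive on $G(Z)$. Hence $v\,\theta(1+b)=\pm p!\,\theta(1+a)$. As $\pi_{\rm odd}(MU)=0$, some element of $\widetilde{MU}_{4p}(Z)$ has degree one on the top cell. Evaluation on it gives $vt\in p\,\pi_*(E)$, and therefore $t\in p\,\pi_*(E)$.

Since $\tau^2=0$ and $S_p$ has real dimension $4$, the bundle $L$ is induced by a map $S_p\to\Pa^1$. Together with the collapse $\Pa^{2p-1}\to S^{4p-2}$, this gives a map $f:X\to S^{4p}$ with $\gamma=f^*(1+\bar g)$. The class $f^*g$ is a multiple of the cobordism Chern class $c_1^{MU}(L)$. Because $L$ comes from $\Pa^1$, we have $p\,c_1^{MU}(L)=c_1^{MU}(L^{\otimes p})=0$. Thus $\theta(\gamma)=(f^*g)\,t=0$.
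\end{proof}

The first instance is the product of an Enriques surface with $\Pa^3$, and the tuple $(0,0,0,\tau h^3,0)$, where $\tau$ is the canonical class of the surface.

\section{The stable-rank classification by local congruences}

Under the hypotheses of \cite[Lemma 2.1]{BP}, the range of $c$ is described by congruences $c_{q+1}\equiv\varphi_q(c_1,\dots,c_q)\pmod{q!}$ between cohomology classes. In this section we observe that no hypothesis is needed if classes are replaced by cocycles.

Let $Y$ now be a finite connected simplicial complex with ordered vertices. We use the simplicial model of $K(A,m)$ whose $d$-simplices are the $A$-valued $m$-cocycles on the standard $d$-simplex. Simplicial maps $Y\to K(A,m)$ are then the same as cocycles on $Y$ (see \cite{Ma}).

\begin{theorem}\label{local}
For each $q\ge1$ there is a function $\varphi_q$, with values in $\Z/q!$, of integral cocycles $z_1,\dots,z_q$ of degrees $2,\dots,2q$ on the standard $(2q+2)$-simplex. It depends only on their residues modulo some integer, and the following hold for every $Y$.
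\begin{enumerate}
\item[\rm(1)] An element $\gamma\in G(Y)$ is a total Chern class if and only if the $\gamma_q$ are represented by cocycles $z_q$ such that
\begin{equation}\label{cong}
z_{q+1}(\Delta)\equiv\varphi_q(z_1|\Delta,\dots,z_q|\Delta)\pmod{q!}
\end{equation}
for all $q$ and all $(2q+2)$-simplices $\Delta$ of $Y$.
\item[\rm(2)] $\Kt(Y)$ is in bijection with the set of solutions of \eqref{cong}, two solutions being identified when they are the ends of a solution on $Y\times[0,1]$.
\item[\rm(3)] Let $Y$ be a closed stably almost complex manifold of real dimension $2q+2$, and let $z_1,\dots,z_q$ satisfy the congruences of index less than $q$. Then, with signs given by the orientation,
\[
\sum_\Delta\pm\varphi_q(z_1|\Delta,\dots,z_q|\Delta)\equiv(-1)^{q+1}q!\int_Y\ch(1+[z_1]+\dots+[z_q])\td(Y)\pmod{q!}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_q\subset\prod_{i\le q}K(\Z,2i)$ be the simplicial subset defined by the congruences of index less than $q$. We arrange inductively that $C_q$ is a Kan complex with no homotopy above degree $2q$, and that $(c_1,\dots,c_q)$ is represented by a map $f_q:BU\to C_q$ which is an isomorphism on $\pi_i$ for $i\le2q$. We start with $C_1=K(\Z,2)$.

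The relative Hurewicz theorem gives an exact sequence
\[
0\to H^{2q+2}(C_q,\Z/q!)\to H^{2q+2}(BU,\Z/q!)\to\Hom(\pi_{2q+2}(BU),\Z/q!).
\]
By \eqref{bott}, the reduction of $c_{q+1}$ comes from a unique class on $C_q$.

This class has a periodic representative. Indeed, for sufficiently divisible $m$, the complex $C_q$ is the preimage of its image $C_q/m$ in $\prod K(\Z/m,2i)$. So $C_q\to C_q/m$ is a fibration with fibre $\prod K(m\Z,2i)$, over a simply connected base. Multiplication by $p$ on $K(\Z,2i)$ induces zero on reduced cohomology modulo $p$, since that ring is generated by Steenrod operations on the fundamental class. Hence the reduced cohomology of the fibres, with finite coefficients, vanishes in the direct limit over $m$. The Serre spectral sequence gives
\[
H^*(C_q,\Z/q!)=\varinjlim H^*(C_q/m,\Z/q!).
\]
Choose a representing cocycle $\varphi_q:C_q\to K(\Z/q!,2q+2)$ which is pulled back from some $C_q/m$. As a function, extend it by zero to the simplices outside $C_q$.

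Now $C_{q+1}$ is the pull-back along $\varphi_q$ of the Kan fibration $K(\Z,2q+2)\to K(\Z/q!,2q+2)$. So $f_q$ and $c_{q+1}$ yield a map $f_{q+1}:BU\to C_{q+1}$. The only new homotopy group is $\pi_{2q+2}(C_{q+1})=q!\,\Z$. By \eqref{bott}, $f_{q+1}$ is an isomorphism in this degree. This completes the induction.

For large $q$ we obtain $\Kt(Y)=[Y,C_q]$, which is (1) and (2). In (3), the map $Y\to C_q$ lifts to $BU$ up to homotopy, since $\dim Y=2q+2$. If $\xi$ is a lift, the sum equals $\int_Yc_{q+1}(\xi)$ modulo $q!$. The index theorem for $\xi$ gives the stated value.
\end{proof}

By periodicity, criterion (1) is a finite problem on each $Y$. Property (3) determines the cohomology class of $\varphi_q$, because $H_*(BU)$ is spanned by maps from products of projective spaces. Wu's formula allows the choice $\varphi_2=z_1\smile z_2+z_2\smile_2z_2$, where $\smile_2$ is Steenrod's cup-$2$ product. We do not know a comparable closed expression for general $q$.

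\end{document}
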